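\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Log-terminality without classification]
{Log-terminality of rational homology disk smoothings, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following result of J.~Wahl.
\begin{theorem*}
A rational homology disk smoothing component of a weighted homogeneous surface singularity is a curve. The smoothing over its normalization has log-terminal total space, and is $\Q$-Gorenstein.
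\end{theorem*}
The original proof rests on the Stipsicz--Szab\'o--Wahl classification of resolution graphs. We obtain the one inequality that is needed by examining three coordinates of the lattice embedding given by Donaldson's theorem.
\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

Let $f:(\X,0)\to(\C,0)$ be a smoothing of a normal complex surface singularity $(X,0)$, always assumed not to be a smooth point. It is a \emph{rational homology disk} ($\Q$HD) smoothing when its Milnor fibre has the rational homology of a point. It is \emph{$\Q$-Gorenstein} when it arises as a quotient from a smoothing of the index one cover of $X$. This is stronger than asking that $K_\X$ be $\Q$-Cartier, and weaker than asking that $\X$ be log-terminal.

Wahl constructed $\Q$HD smoothings in \cite{w81}. Stipsicz, Szab\'o and Wahl \cite{ssw} deduced from Donaldson's theorem that the resolution graph must embed in a diagonal lattice of the same rank. They then classified the graphs that so embed, by an induction with many cases which occupies Sections 3--6 of their paper. Bhupal and Stipsicz \cite{bs} determined which star-shaped graphs really occur. Apart from cyclic quotients, almost none of these singularities is log-canonical. Nevertheless Wahl proved the following (\cite{w13}, Theorem 3.4), which is Theorem \ref{main} below.

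\begin{theorem*}
Suppose a weighted homogeneous surface singularity $(X,0)$ has a $\Q$HD smoothing.
\begin{enumerate}
\item The corresponding component of the semi-universal base space has dimension one, and the smoothing is pulled back from a graded smoothing $f:(\X,0)\to(\C,0)$ over the normalization of that component.
\item $(\X,0)$ is log-terminal, and the smoothing is $\Q$-Gorenstein.
\end{enumerate}
\end{theorem*}

Wahl uses the classification for both parts: for (1) through Corollary 8.2 of \cite{w11}, and for (2) to verify that the central curve has discrepancy $>-2$. Recently Park and Shin \cite{ps1} proved, with no list of graphs, that every $\Q$HD smoothing is $\Q$-Gorenstein and lies on a one-dimensional component, and that $X$ must be weighted homogeneous; see also \cite{bpss}. In \cite{ps2} they derive the classification anew. To our knowledge, however, log-terminality has been available only by way of a list of graphs.

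We keep Wahl's reduction to the discrepancy bound, and prove that bound directly (Theorem \ref{bound}).

\begin{theorem*}
Suppose the graph of a rational surface singularity is star-shaped, and embeds in the diagonal lattice of the same rank with $-K=(1,\dots,1)$. Then the central curve has discrepancy $>-2$.
\end{theorem*}

The idea is to treat the cycle $Z=-(K+E)$, where $E$ is the reduced exceptional divisor, as one more vertex of the graph, since it also satisfies the adjunction formula of a rational curve. The strings of the graph span a hyperplane, and the inverse of their matrix is explicit. Splitting vectors along this hyperplane and its normal shows that $Z$ and the central curve have their negative coordinate in the same place. Two more coordinates finish the argument. There is no induction, and no graph is ever identified.

This bound is the new ingredient. The other steps are known in substance, and we give short proofs, with credits where they occur. In Section 1 a geometric series replaces the weighted blow-ups of \cite{w13}. In Section 3 the same lattice embedding gives part (1). Besides standard facts on rational, graded and log-terminal singularities, we quote four general results: Donaldson's theorem, Steenbrink's formula for $p_g$, the formula for the dimension of a smoothing component, and Pinkham's equivariant deformation theory. All four also underlie the original proof. No result of \cite{w13}, \cite{ssw}, \cite{bs}, \cite{ps1}, \cite{ps2} or \cite{bpss} is assumed.

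\section{The weight of the canonical form}

By a \emph{graded singularity} we mean $X=\Spec A$, where $A=\oplus_{k\geq0}A_k$ is a finitely generated normal domain of dimension at least $2$, with $A_0=\C$ and with $X-\{0\}$ smooth. If $mK_X$ is Cartier, then $\omega_X^{[m]}$ has a homogeneous generator $\sigma$, and we put
$$\wt K_X=(\wt\sigma)/m.$$
When $\C^*$ acts effectively, this is one more than the graded discrepancy of \cite{w13}. The following criterion and its proof are well known; compare \cite{fz} and \cite{cs}.

\begin{lemma}\label{volume}
A graded singularity with $K_X$ $\Q$-Cartier is log-terminal if and only if $\wt K_X>0$.
\end{lemma}

\begin{proof}
Consider the volume form $|\sigma|^{2/m}$ on $X-\{0\}$. On a log resolution it is locally $\prod|x_i|^{2a_i}$ times a smooth volume form, where the $a_i$ are the discrepancies. So $X$ is log-terminal exactly when some punctured neighborhood of $0$ has finite volume.

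Take homogeneous generators $z_i$ of $A$, and put $\|z\|=\max|z_i|^{1/\wt z_i}$. The compact shell $1/2\leq\|z\|\leq1$ has finite volume $V>0$. Its translates by $2^{-k}\in\C^*$, for $k\geq0$, tile a punctured neighborhood of $0$. Their volumes are $4^{-k\wt K_X}V$.
\end{proof}

The formula in the next statement corresponds to Theorem 1.5 of \cite{w13}. Positivity of $\delta$ is proved in another way in \cite{ps2}, Section 3.

\begin{proposition}\label{weight}
Let $X$ be a graded surface singularity which is not Gorenstein, and let $f:(\X,0)\to(\C,0)$ be a smoothing with $K_\X$ $\Q$-Cartier. Suppose the $\C^*$-action extends to the complete local ring $R$ of $\X$, so that some formal coordinate $z_0$ on the base is homogeneous, of weight $\delta\in\Z$. Then $\delta\geq1$, the smoothing is graded, and
$$\wt K_\X=\wt K_X+\delta.$$
\end{proposition}

\begin{proof}
Lift homogeneous generators and equations of $X$ to homogeneous ones for $R$. This gives $R=\C[[z_0,z_1,\dots,z_N]]/(F_j)$, where $z_1,\dots,z_N$ and the $F_j$ have positive weight.

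Suppose $\delta\leq0$. Then every series of positive weight lies in $(z_1,\dots,z_N)$. In particular the $F_j$ do, so $\mathfrak p=(z_1,\dots,z_N)R$ is a non-maximal prime, and $R_{\mathfrak p}$ is regular. Some member $\eta$ of a minimal homogeneous generating set of $\omega_R$ therefore generates $\omega_R$ at $\mathfrak p$. Write $\eta^m=g\sigma$, with $\sigma$ a homogeneous generator of $\omega_R^{[m]}$. Then $g\notin\mathfrak p$, so $\wt g\leq0$. By minimality, $\eta$ is non-zero in the torsion-free module $\omega_R/z_0\omega_R\cong\widehat\omega_X$, so $g|_X\neq0$. Having weight $\leq 0$, the function $g|_X$ is a non-zero constant. Thus $\eta$ gives a $2$-form with no zero on $X-\{0\}$, and $X$ is Gorenstein, a contradiction.

Hence $\delta\geq1$, the $F_j$ are polynomials, and $R$ is the completion of a positively graded ring. Multiplying each $z_i$ by the unit $(f/z_0)^{(\wt z_i)/\delta}$, we may assume $z_0=f$. By Artin approximation \cite{a68}, $(\X,f)$ is analytically isomorphic to this graded model. Finally, $\sigma/(df)^m$ restricts to a generator of $\omega_X^{[m]}$, which gives the formula.
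\end{proof}

\begin{corollary}\label{criterion}
If in addition $\wt K_X>-1$, then $\X$ is log-terminal and $f$ is $\Q$-Gorenstein.
\end{corollary}

\begin{proof}
We have $\wt K_\X>0$, so Lemma \ref{volume} applies. The index one cover $\mathcal Y$ of $\X$ is then canonical, hence Cohen--Macaulay (\cite{km}, 5.21 and 5.22), and it is \'etale over $\X-\{0\}$. So $Y=\{f=0\}\subset\mathcal Y$ is a Cohen--Macaulay surface germ, smooth off one point, and therefore normal. Off that point it is the connected cyclic cover defined by a trivialization of a power of $K_X$. Thus $Y$ is the index one cover of $X$, and $f$ is the quotient of its smoothing $\mathcal Y\to\C$.
\end{proof}

\section{$K$ for a star-shaped graph in a diagonal lattice}

Let $\tilde X\to X$ be the minimal resolution of a rational surface singularity. The reduced exceptional divisor $E$ is a tree of $r$ smooth rational curves $v$. On the real vector space spanned by these curves we use the \emph{positive} definite product $\ip xy=-x\cdot y$, and we regard $K=K_{\tilde X}$ as a vector in this space. Thus
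$$d_v:=\ip vv\geq2,\qquad \ip v{-K}=d_v-2.$$
The Riemann--Roch function $q(x)=\frac12\ip x{x+K}$ satisfies
$$q(x+y)=q(x)+q(y)+\ip xy,\qquad q(-K-x)=q(x).$$
Put
$$Z=-K-E=\sum_v b_v\,v,$$
so that $v$ has discrepancy $-1-b_v$. By adjunction, $\ip Zv$ is the valency of $v$ minus $2$.

\begin{definition}
The graph is \emph{diagonal} if this vector space has an orthonormal basis in which every curve has integer coordinates and $-K=(1,\dots,1)$.
\end{definition}

Such graphs are called symplectic plumbing trees in \cite{ssw}, and the elementary rules below are of the kind used in Section 3 there. In such a basis,
$$q(x)=\sum_i x_i(x_i-1)/2,$$
so $q\geq0$ on $\Z^r$. Call $x\in\Z^r$ \emph{binary} if all its coordinates are $0$ or $1$, and a \emph{root} if $q(x)=1$. A root has one \emph{special} coordinate, equal to $-1$ or $2$, and all the others are $0$ or $1$. The sum of the curves in a connected subgraph is a root. In particular $E$ is a root, and hence so is $Z$. Two rules follow at once.

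\begin{itemize}
\item[(R1)] Roots having $-1$ in the same place have positive product. In particular, in any given place at most one curve has a negative coordinate.
\item[(R2)] If a root has negative product with a binary vector, then its special coordinate is $-1$, and the binary vector has $1$ in that place.
\end{itemize}

Now let the graph be star-shaped, with central curve $C$ and $t\geq3$ strings, and write $\beta=b_C$. (In the notation of \cite{w13}, $\beta=\chi/e$.) Artin's criterion \cite{a66} says that $q\geq1$ on non-zero effective integral cycles. Since $q(E+C)=2+d_C-t$, we get
\begin{equation}\label{artin}
d_C\geq t-1.
\end{equation}

Consider one string $v_1,\dots,v_s$, numbered away from $C$, and let $v_1^*,\dots,v_s^*$ be the dual basis \emph{of its own span}. Let $n$, $\lambda_i$, $\rho_i$ be the Gram determinants of the whole string, of $v_1,\dots,v_{i-1}$, and of $v_{i+1},\dots,v_s$. Because all $d_v\geq2$,
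$$1=\lambda_1<\dots<\lambda_s<n,\qquad n>\rho_1>\dots>\rho_s=1.$$
Cramer's rule gives
\begin{equation}\label{cramer}
\ip{v_i^*}{v_j^*}=\lambda_i\rho_j/n>0\qquad(i\leq j).
\end{equation}
These numbers are also the coefficients of the $v_i^*$ in terms of the curves. Duals from different strings are orthogonal.

Together the strings span a hyperplane. Let $w$ be its unit normal, chosen with $c:=\ip Cw>0$. Every vector $x$ has the expansion
$$x=\ip xw\,w+\sum_{v\neq C}\ip xv\,v^*.$$
In particular, if $p_k$ and $\ell_k$ are the first and last curves of the $k$th string,
\begin{equation}\label{CZ}
C=c\,w-\sum_kp_k^*,\qquad Z=\beta c\,w-\sum_k\ell_k^*.
\end{equation}
Eliminating $w$ gives $b_{v_i}=(\beta\rho_i-\lambda_i)/n$, as in Section 2 of \cite{w13}. Hence
\begin{equation}\label{max}
\text{if }\beta\geq0,\quad\text{then}\quad -1<b_v<\beta\quad\text{for all }v\neq C.
\end{equation}

\begin{theorem}\label{bound}
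If the graph of a rational surface singularity is star-shaped and diagonal, then $\beta<1$.
\end{theorem}

\begin{proof}
Suppose $\beta\geq1$. Let $u$ be the basis vector at which $E$ has its special coordinate. Put $m_v=\ip vu$, and write
$$u=\epsilon w+y,\qquad y=\sum_{v\neq C}m_vv^*.$$

\smallskip
\emph{Step 1: $\ip Zu=\ip Cu=-1$, and the $m_v$ with $v\neq C$ are non-negative, with sum $3$.}

If $\ip Eu=-1$, then by (R1) one curve $v$ has $m_v=-1$ and the rest have $0$. This gives $2=\ip Zu=-b_v<1$, which is absurd. So $\ip Eu=2$ and $\ip Zu=-1$. For $v\neq C$ we have $\ip Zv\leq0$, whence $m_v\geq0$ by (R1). Now
$$0=\ip u{u+Z}=\epsilon(\epsilon+\beta c)+\Big\langle y,\ y-\sum_k\ell_k^*\Big\rangle.$$
The last term is non-negative, because when $m_v\geq1$ formula \eqref{cramer} gives
$$\ip{v^*}y\ \geq\ \ip{v^*}{v^*}\ \geq\ \Big\langle v^*,\sum_k\ell_k^*\Big\rangle.$$
Hence $\epsilon\leq0$. Since $\epsilon$ and $y$ are not both zero,
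$$\ip Cu=c\epsilon-\sum_k\ip{p_k^*}y<0.$$
Thus $\ip Cu=-1$, and the other $m_v$ add up to $3$. Note that $C+u$ and $Z+u$ are binary.

\smallskip
\emph{Step 2: no string is orthogonal to $u$.}

Suppose that $v_1,\dots,v_s$ is. The root $v_1+\dots+v_s$ then has product $-1$ with both $C+u$ and $Z+u$. By (R2) there is a basis vector $u'$ at which $C$ and $Z$ have coordinate $1$, and some $v_i$ has coordinate $-1$. Since $\ip E{u'}=1-\ip Z{u'}=0$, rule (R1) shows that all curves other than $C$ and $v_i$ are orthogonal to $u'$. So $1=\ip Z{u'}=\beta-b_{v_i}$, and $b_{v_i}\geq0$.

We claim $i=1$. Otherwise, the root $v_1+\dots+v_{i-1}$ has product $-1$ with both binary vectors $C+u$ and $v_i+u'$. So there is a basis vector $u''$ at which $C$ and $v_i$ have coordinate $1$, and some $v_h$ has coordinate $-1$. As $u''\neq u$, we have $\ip E{u''}\leq1$. By (R1), all other curves are orthogonal to $u''$, and $\ip E{u''}=1$. Then
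$$0=\ip Z{u''}=\beta+b_{v_i}-b_{v_h},$$
and the right side is positive by \eqref{max}. This proves the claim.

Thus $u'=\epsilon'w-v_1^*$, where $\epsilon'\neq0$ because $\ip{v_1^*}{v_1^*}<1$. The vector $C'=C-u'$ is orthogonal to $u'$ and to $v_1,\dots,v_s$, hence also to $w$. Numbering our string as the first, we obtain
$$C'=-(p_2^*+\dots+p_t^*).$$
Pairing with $Z$ gives $t-3=\sum_{k\geq2}\ip{p_k^*}{\ell_k^*}>0$. So $t\geq4$, and \eqref{artin} gives $\ip{C'}{-K}=d_C-3\geq0$. But $C'$ is a combination, with strictly negative coefficients, of the curves $v$ in the other strings, and $\ip v{-K}=d_v-2\geq0$. Therefore $d_C=3$, and all those $d_v$ equal $2$.

Each of $C',p_2,p_3,p_4$ now has square $2$ and coordinate sum $0$, so is a difference of two basis vectors. Being mutually orthogonal, $p_2,p_3,p_4$ have disjoint supports. Yet each has product $-1$ with $C'$, whose support has only two elements. This is impossible.

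\smallskip
\emph{Step 3: conclusion.}

By Steps 1 and 2, $t=3$ and $y=x_1^*+x_2^*+x_3^*$, where $x_k$ is a curve in the $k$th string. Since $\ip CZ=1$, the vector $C+u$ is orthogonal to both $Z$ and $u$. Using \eqref{cramer} and \eqref{CZ}, we find
\begin{align*}
0=\ip{C+u}{Z+u}&=(c+\epsilon)(\beta c+\epsilon)+\sum(\lambda-1)(\rho-1)/n,\\
0=\ip{C+u}{u}&=(c+\epsilon)\,\epsilon+\sum(\lambda-1)\rho/n.
\end{align*}
Here each sum has three terms, with $\lambda,\rho,n$ the determinants belonging to $x_k$. Since $\beta\geq1$, the first equation forces $c+\epsilon\leq0$. Then $\epsilon<0$, and every term of the second equation is non-negative, hence zero. So $\epsilon=-c$, and each $\lambda$ equals $1$, that is, $x_k=p_k$. By \eqref{CZ} this says $C=-u$, contradicting $d_C\geq2$.
\end{proof}

\begin{corollary}\label{surface}
Let $X$ be a graded rational surface singularity on which $\C^*$ acts effectively. If its graph is diagonal, then $\wt K_X>-1$.
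\end{corollary}

\begin{proof}
The graph is a chain or is star-shaped \cite{ow}. In the first case $X$ is a cyclic quotient, hence log-terminal, and $\wt K_X>0$ by Lemma \ref{volume}.

In the second case $C$ contains three fixed points, so it is fixed pointwise. At a general point of $C$, choose coordinates $x,y$ linearizing the action, with $C=\{x=0\}$. Then $y$ has weight $0$. The weight of $x$ is positive, and equals $1$ since the action is effective. A homogeneous generator of $\omega_X^{[m]}$ has order $-m(1+\beta)$ along $C$, so it has the form $x^{-m(1+\beta)}h(y)(dx\wedge dy)^m$. Hence $\wt K_X=-\beta>-1$.
\end{proof}

\section{The main theorem}

We first collect what the topology of the Milnor fibre provides. Parts (1) and (2) below are in Section 2 of \cite{ssw}, and (3) is in Proposition 3.1 of \cite{w13}. We include the proofs.

\begin{proposition}\label{topology}
Let $f:(\X,0)\to(\C,0)$ be a $\Q$HD smoothing of a normal surface singularity $X$. Then
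\begin{enumerate}
\item $X$ is rational;
\item the graph of $X$ is diagonal, and $X$ is not Gorenstein;
\item $K_\X$ is $\Q$-Cartier.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the Milnor fibre. By Steenbrink \cite{st}, $2p_g(X)=\mu_0+\mu_+$, the number of non-negative eigenvalues of the intersection form of $M$. So $p_g(X)=0$.

For (2), glue a compact neighborhood of $E$ in $\tilde X$ to $-M$ along the link. The result is a closed oriented smooth four-manifold $N$, and the exceptional curves form a basis of $H_2(N;\Q)$. Donaldson's theorem \cite{do} states that a definite intersection form of such a manifold is diagonalizable over $\Z$, whatever the fundamental group. So $H_2(N;\Z)/\text{torsion}$ has an orthonormal basis for $\ip{\ }{\ }$.

The complex tangent bundles of the two pieces agree along the link, and glue to a complex bundle $T$ on $N$. The gluing for the tangent bundle of $N$ differs only by reversing the normal direction, so the two are stably isomorphic as real bundles. Hence $c_1(T)$, which is $-K$, is integral and characteristic: all its coordinates are odd. Extending the outward vector field over each piece shows that $c_2(T)$ is the difference of their Euler characteristics, namely $(r+1)-1=r$. The signature theorem reads $-3r=K\cdot K-2r$, so $\ip KK=r$. All coordinates of $K$ are thus $\pm1$, and changing signs of basis vectors gives $-K=(1,\dots,1)$. A rational Gorenstein singularity is a double point, with $K=0$, so $X$ is not Gorenstein.

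For (3), take a Milnor representative of $\X$ and let $U=\X-\{0\}$. The complement $U-X$ fibres over a punctured disk with $\Q$-acyclic fibre, so $H^2(U-X;\Q)=0$. By the Gysin sequence, $H^2(U;\Q)$ is spanned by the class of the connected divisor $X-\{0\}$, which is principal. So $H^2(U;\Z)$ is finite. Since $\X$ has depth $3$, we have $H^1(U,\OO_U)=0$, and the exponential sequence embeds $\operatorname{Pic}U$ in this finite group.
\end{proof}

Let $S=\Theta_{\tilde X}(-\log E)$. For any rational surface singularity, a $\Q$HD smoothing component has dimension
\begin{equation}\label{dimension}
h^1(\tilde X,S)+\sum_v(d_v-3).
\end{equation}
This is Theorem 8.1 of \cite{w11}. It is the case $\mu=0$ of the general Riemann--Roch formula for smoothing components (\cite{w81}, \cite{gl}, \cite{lo}), and uses no information about which graphs occur.

In the next proof, the exact sequence is from Section 3 of \cite{w15}, and the reduction to a nef bundle is Laufer's algorithm, as in \cite{ne}. Lattice estimates serve the same purpose, in greater generality, in \cite{ps1} and \cite{bpss}.

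\begin{proposition}\label{curve}
A $\Q$HD smoothing component of a graded surface singularity has dimension one.
\end{proposition}

\begin{proof}
The Euler vector field is a nowhere zero section of $S$. This needs checking only at a fixed point, where the field is $ax\partial_x+by\partial_y$ with $(a,b)\neq(0,0)$, and $E$ is $\{xy=0\}$ or $\{x=0\}$. The first case is clear. In the second, $a\neq0$ because there are no fixed points off $E$. We get an exact sequence
$$0\to\OO_{\tilde X}\to S\to\OO_{\tilde X}(-K-E)\to0,$$
and rationality gives $h^1(S)\leq h^1(-K-E)$.

We claim that $h^1(L)\leq q(x)$ for any line bundle $L$ of class $-x$, with $x\in\Z^r$. If $L$ is nef, then $h^1(L)=0$ (\cite{li}, Theorem 12.1), while $q(x)\geq0$. If instead $L\cdot v=-k<0$ for some curve $v$, replace $L$ by $L(-v)$ and $x$ by $x+v$. This lowers $h^1(L)$ by $h^1(L|_v)=k-1$, and lowers $q(x)$ by the same amount. The process ends at a nef bundle, because $x$ never repeats and only finitely many integer vectors have $q$ below a given bound. The claim follows.

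Consequently
$$h^1(S)\leq q(K+E)=r+1-\sum_v(d_v-2)=1-\sum_v(d_v-3).$$
So the dimension \eqref{dimension}, which is positive, is at most $1$.
\end{proof}

\begin{theorem}\label{main}
Suppose a weighted homogeneous surface singularity $(X,0)$ has a $\Q$HD smoothing.
\begin{enumerate}
\item The corresponding component of the semi-universal base space has dimension one, and the smoothing is pulled back from a graded smoothing $f:(\X,0)\to(\C,0)$ over the normalization of that component.
\item $(\X,0)$ is log-terminal, and the smoothing is $\Q$-Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
Scale the weights so that $\C^*$ acts effectively on $X$. The component is a curve by Proposition \ref{curve}. Let $f:(\X,0)\to(\C,0)$ be the family over its normalization. The arc inducing the given smoothing lifts to the normalization, so that smoothing is a base change of $f$, with the same Milnor fibre. By Proposition \ref{topology}, $X$ is rational and not Gorenstein, its graph is diagonal, and $K_\X$ is $\Q$-Cartier.

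By Pinkham \cite{pi}, the action on $X$ extends to the base and total space of the formal semi-universal deformation. Being connected, $\C^*$ preserves the component. It therefore acts on the normalization, linearly in a suitable formal coordinate. Proposition \ref{weight} now shows that $f$ is graded. Corollary \ref{surface} gives $\wt K_X>-1$. By Corollary \ref{criterion}, $\X$ is log-terminal and $f$ is $\Q$-Gorenstein. The latter property is preserved by base change.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In Theorem \ref{bound}, rationality was used only to have a tree of rational curves satisfying \eqref{artin}. That inequality cannot be omitted. A central $(-2)$-curve with four neighbors $-3,-3,-3,-4$ is diagonal (it lies in the class $\mathcal A$ of \cite{ssw}), and has $-K=E+C$, so $\beta=1$.
\item Koll\'ar observed that log-terminality can be lost under base change (\cite{w13}, Remark 3.5). Section 1 says exactly when this happens. After a base change of order $k$, multiply the weights by $k$; the new total space is then seen to be log-terminal if and only if $\delta+k\wt K_X>0$. For a star-shaped graph this reads $k\beta<\delta$.
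\end{enumerate}
\end{remark}

\end{document}
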